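\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[letterpaper, margin = 1 in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eP}{e_{\mathrm P}}

\begin{document}
\title{Optimal Constants in Estimates on Functional Integrals,\\ and a Lower Bound for the Polaron at All Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bley and Thomas estimated exponential moments of single and double time integrals of the potential $|x|^{-\theta}$ along Brownian paths. Their bounds have two terms, one of which dominates at strong coupling. We find the best possible constant in that term, for all $d\geq 2$ and $0<\theta<2$, in bounds valid at all finite times. For a path interacting with its own past it is the Pekar constant. For the three-dimensional Coulomb potential with a completely monotone memory kernel, we obtain the best constants in both terms simultaneously. In particular, the ground state energy of the Fr\"ohlich polaron is at least $-\alpha-\eP\alpha^2$ for every $\alpha\geq0$, where $\eP\approx0.1085$ is Pekar's constant. Neither coefficient can be improved.
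\end{abstract}

\section{Introduction}

This article concerns upper bounds, valid at every time and every coupling strength, on functional integrals such as
\begin{equation}\label{Z}
Z_T(f)=E\left[\exp\left(\int_0^T\!\!\int_0^t\frac{f(t-s)}{|X_t-X_s|^{\theta}}\,ds\,dt\right)\right],
\end{equation}
where $X$ is Brownian motion in $\R^d$. Such integrals describe a particle coupled to a Bose field, and their exponential growth rate is minus a ground state energy. For non-increasing $f\geq0$ and $1\leq\theta<2$, Bley and Thomas \cite[Theorem 2.2]{BT} proved that
\begin{equation}\label{BT}
\ln Z_T(f)\leq A_\theta\int_0^T\left(\int_0^tf(s)\,ds\right)^{2/(2-\theta)}dt+B_\theta\int_0^T\!\!\int_0^t\frac{f(s)}{s^{\theta/2}}\,ds\,dt
\end{equation}
with explicit constants. They gave related bounds for $\theta<1$, for single time integrals, and for two independent paths. We determine the smallest constant that can take the place of $A_\theta$, and we do the same for the related bounds. In \eqref{BT} the gain is a factor of at least $2^{\theta/(2-\theta)}$.

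Our method starts from the Gibbs measure of the action, under which $X$ is a Brownian motion with drift. The energy of the drift controls the Fisher information of the law of $X_t$ given an earlier part of the path. The action, in turn, is bounded by the self-energies of these conditional laws. The sharp inequality between self-energy and Fisher information then supplies the constant. Variational constants of this kind are familiar from asymptotic results \cite{DV, CHSX}; here no limit is taken in the statements.

The main example is Fr\"ohlich's polaron, for which $d=3$, $\theta=1$ and $f(t)=\alpha e^{-t}/\sqrt2$ \cite{RF}. Its ground state energy $\mathcal E(\alpha)$ behaves as $-\alpha$ for small $\alpha$. For large $\alpha$ it behaves as $-\eP\alpha^2$ \cite{DV}, where numerically $\eP\approx0.108513$ \cite{M}. Lieb and Thomas \cite{LT} bounded the error in this limit by $O(\alpha^{9/5})$, and Brooks and Seiringer \cite{BS} identified the next term, which is of order one. As for simple bounds covering all couplings, Lieb and Yamazaki \cite{LY} obtained $\mathcal E(\alpha)\geq-\alpha-\alpha^2/3$, and \eqref{BT} gives $\mathcal E(\alpha)\geq-\alpha-\alpha^2/4$, the best bound of this form known to us. We prove
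\begin{equation}\label{polaron}
\mathcal E(\alpha)\geq-\alpha-\eP\alpha^2\geq-\alpha-\frac{\alpha^2}{9}\qquad\text{for all }\alpha\geq0.
\end{equation}
This requires a second argument. The particle and the field together form a reversible Markov process. Reversibility, the Fisher information estimate and the virial identity give a closed differential inequality for $\mathcal E$.

One limitation should be stated at the outset. For general $d$, $\theta$ and $f$, we reach the optimal first constant at the price of a larger second one: about $3B_1$ when $d=3$ and $\theta=1$. We remove this loss for $d=3$, $\theta=1$ and completely monotone $f$. In the other cases \eqref{BT} can still be the better bound at weak coupling.

The theorems are collected in section 2 and applied in section 3. Section 4.1 contains the principal lemmas, section 4.2 the proofs of the bounds, and section 4.3 the proofs of optimality. Some elementary inequalities are left to an appendix.

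\section{Theorems}

Throughout, $d\geq2$, $0<\theta<2$, $0\leq T<\infty$, and $f$ is non-negative and measurable. $X$ and $Y$ are independent Brownian motions in $\R^d$, and superscripts on $E$ indicate starting points other than the origin. As in \cite{BT}, $\|f\|_{1,t}=\int_0^tf$ and $f_*(t)=\operatorname{ess\,sup}_{t\leq s\leq T}f(s)$. We abbreviate
\[
p=\frac\theta2,\qquad q=\frac{2}{2-\theta},\qquad\bar\theta=\max(1,\theta),\qquad V(x)=|x|^{-\theta}.
\]
For a probability density $\rho$ on $\R^d$, the Fisher information and the self-energy are
\[
I(\rho)=4\int|\nabla\sqrt\rho|^2\,dx,\qquad D(\rho)=\iint\rho(x)V(x-x')\rho(x')\,dx\,dx'.
\]
We set $I=\infty$ for a probability measure which has no density with $\sqrt\rho\in H^1$. The hydrogenic and Pekar constants are
\[
\mathcal H_\theta=\sup_{I(\rho)<\infty}\left(\int V\rho-\frac{I(\rho)}8\right),\qquad
\mathcal P_\theta=\sup_{I(\rho)<\infty}\left(D(\rho)-\frac{I(\rho)}8\right).
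\]
Thus $-\mathcal H_\theta$ is the ground state energy of $-\Delta/2-V$. Let $\kappa_1$ and $\kappa_2$ be the best constants in
\begin{equation}\label{kappa}
\int V\rho\leq\kappa_1I(\rho)^p,\qquad D(\rho)\leq\kappa_2I(\rho)^p.
\end{equation}
By scaling, for $\lambda\geq0$,
\begin{equation}\label{young}
\mathcal H_\theta\lambda^q=\sup_{z\geq0}\left(\kappa_1\lambda z^p-\frac z8\right),\qquad
\mathcal P_\theta\lambda^q=\sup_{z\geq0}\left(\kappa_2\lambda z^p-\frac z8\right).
\end{equation}
The two constants therefore equal $(1-p)(8p)^{pq}\kappa_i^q$, $i=1,2$. The leading constant of \cite{BT} ($A_\theta$, called $C_\theta$ there when $\theta\leq1$) is the same expression with $(d-\bar\theta)^{-\theta}$ in place of $\kappa_i$. We check in section A.1 that
\begin{equation}\label{compare}
2^p\kappa_2\leq\kappa_1\leq(d-\bar\theta)^{-\theta},\qquad\text{so that}\qquad 2^{\theta/(2-\theta)}\mathcal P_\theta\leq\mathcal H_\theta\leq A_\theta.
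\end{equation}
For $d=3$ and $\theta=1$, Pekar's constant is $\eP=\mathcal P_1/2=\kappa_2^2$. Section A.1 also proves that $\eP\leq1/9$, so no argument below depends on a numerical value of $\eP$.

The first three theorems are numbered like their counterparts in \cite{BT}. Theorems \ref{T2} and \ref{T4} are the main results.

\begin{theorem}\label{T1}
For every $x\in\R^d$,
\[
\ln E^x\left[\exp\left(\int_0^T\frac{f(t)}{|X_t|^\theta}\,dt\right)\right]\leq\mathcal H_\theta\|f^q\|_{1,T}+\bar\theta\kappa_1d^p\,\|f(t)/t^p\|_{1,T}.
\]
\end{theorem}

Note that $f$ itself appears here, and not $f_*$.

\begin{theorem}\label{T2}
With $M_\theta=\bar\theta\kappa_2(1+p)\left(4d/(1-p)\right)^p$,
\[
\ln Z_T(f)\leq\mathcal P_\theta\int_0^T\|f_*\|_{1,t}^q\,dt+M_\theta\int_0^T\|f_*(s)/s^p\|_{1,t}\,dt.
\]
\end{theorem}

\begin{theorem}\label{T3}
For all $x,y\in\R^d$,
\[
\ln E^{x,y}\left[\exp\left(\int_0^T\!\!\int_0^t\frac{f(t-s)}{|X_t-Y_s|^\theta}\,ds\,dt\right)\right]
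\leq2^{-pq}\mathcal H_\theta\|f\|_{1,T}^q\,T+\frac{\bar\theta\kappa_1(d/2)^p}{1-p}\|f\|_{1,T}\,T^{1-p}.
\]
\end{theorem}

\begin{theorem}\label{T4}
Let $d=3$ and $\theta=1$. Suppose that $f$ is integrable and completely monotone, that is, $f(t)=\int\omega e^{-\omega t}\,m(d\omega)$ for a finite positive measure $m$ on $(0,\infty)$. Then
\[
\ln Z_T(f)\leq T\left[\mathcal P_1\left(\int_0^\infty f(s)\,ds\right)^2+\sqrt{\frac2\pi}\int_0^\infty\frac{f(s)}{\sqrt s}\,ds\right].
\]
\end{theorem}

Each of the four theorems becomes false if its first constant is lowered, however large the second is made. Theorem \ref{T4} also becomes false if its second constant, $\sqrt{2/\pi}=B_1$, is lowered, however large the first is made.

\section{Applications}

\subsection{The polaron model}

For $d=3$ and $\theta=1$, let
\begin{equation}\label{g}
g(\alpha)=\lim_{T\to\infty}\frac1T\ln Z_T\big(\alpha e^{-t}/\sqrt2\big).
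\end{equation}
Feynman's formula states that $\mathcal E(\alpha)=-g(\alpha)$ for the Fr\"ohlich Hamiltonian with kinetic energy $-\Delta/2$ \cite{RF, BT}. Theorem \ref{T4} therefore gives \eqref{polaron}. Together with the two classical variational bounds, recalled in section 4.3, it yields
\begin{equation}\label{twosided}
\max(\alpha,\eP\alpha^2)\leq-\mathcal E(\alpha)\leq\alpha+\eP\alpha^2.
\end{equation}
So the binding energy never exceeds the sum of its weak-coupling and strong-coupling approximations.

The proof gives more at large coupling. With $\alpha_0=1/(2\eP)\approx4.61$,
\begin{equation}\label{log}
\mathcal E(\alpha)\geq-\eP\alpha^2-\alpha_0\left(1+\frac43\ln\frac{\alpha}{\alpha_0}+\frac23\ln^2\frac\alpha{\alpha_0}\right)\qquad\text{for }\alpha\geq\alpha_0.
\end{equation}
As $\alpha\to\infty$ this is less precise than \cite{BS}, but both the constants and the range of validity are explicit.

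\subsection{The bipolaron}

For two electrons without repulsion, the action consists of two self-interaction terms and two cross terms, each with the kernel $\alpha e^{-t}/\sqrt2$. Apply H\"older's inequality with exponent $5/2$ on the sum of the self-interaction terms, which are independent, and exponent $10/3$ on each cross term. Since $\mathcal H_1=1/2$, Theorems \ref{T3} and \ref{T4} bound the ground state energy from below by
\[
-2\alpha-\left(5\eP+\frac56\right)\alpha^2\geq-2\alpha-\frac{25}{18}\alpha^2.
\]
The bound in \cite{BT} is $-2\alpha-2\alpha^2$. We do not claim optimality here.

\section{Proof of the theorems}

We use the following standard consequences of Girsanov's theorem \cite[Chapter VIII]{RY}. Let $\A$ be a bounded functional of the Brownian path on $[0,T]$, and let $Q$ be the probability measure with density $e^{\A}/E[e^{\A}]$. Then $X_t=B_t+\int_0^tb_s\,ds$, where $b$ is adapted to the filtration $\F_t$ of $X$ and $B$ is a $Q$-Brownian motion, and
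\begin{equation}\label{gibbs}
\ln E[e^{\A}]=E_Q[\A]-\frac12E_Q\int_0^T|b_t|^2\,dt.
\end{equation}
Moreover, every element of $L^2(\F_T,Q)$ is a constant plus an It\^o integral with respect to $B$.

We also use the bounded potentials
\[
V_\Lambda(x)=\frac1{\Gamma(p)}\int_0^\Lambda e^{-u|x|^2}u^{p-1}\,du=\int e^{ik\cdot x}\,\mu_\Lambda(dk),
\]
which increase to $V$ as $\Lambda\to\infty$. Here $\mu_\Lambda$ is a finite, symmetric, positive measure with finite moments. Let $Z_T^\Lambda(f)$ be \eqref{Z} with $V_\Lambda$ in place of $V$. Since the interaction is non-negative and Brownian increments are independent, $\ln Z_T^\Lambda(f)$ is non-negative and superadditive in $T$. Hence
\begin{equation}\label{fekete}
g^\Lambda(f)\equiv\lim_{T\to\infty}\frac1T\ln Z_T^\Lambda(f)=\sup_{T>0}\frac1T\ln Z_T^\Lambda(f).
\end{equation}
The same holds without the cutoff. Exchanging suprema shows that $g^\Lambda(f)$ increases to the growth rate of $Z_T(f)$.

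\subsection{Principal lemmas}

Let $\gamma_t$ be the Gaussian density of $B_t$. For $\rho$ with finite second moment, define
\begin{equation}\label{J}
J_t(\rho)=I(\rho)-\frac{2d}t+\frac1{t^2}\int|x|^2\rho.
\end{equation}
When $I(\rho)<\infty$, this equals $\int|\nabla\ln\rho+x/t|^2\rho\geq0$, the Fisher information of $\rho$ relative to $\gamma_t$. The first part of the next lemma is in essence a consequence of F\"ollmer's work on time reversal \cite{Fo}. We give a direct proof.

\begin{lemma}[Fisher Information Lemma]\label{fisher}
Let $B$ be a Brownian motion with respect to some filtration, and let $b$ be progressively measurable with $E\int_0^T|b_t|^2dt<\infty$. If $\rho_t$ is the law of $X_t=B_t+\int_0^tb_s\,ds$, then
\begin{equation}\label{fisher1}
\int_0^TJ_t(\rho_t)\,dt\leq4E\int_0^T|b_t|^2\,dt.
\end{equation}
Moreover, for every $\rho$ with finite second moment,
\begin{equation}\label{fisher2}
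I(\rho)^p\leq J_t(\rho)^p+\bar\theta(d/t)^p.
\end{equation}
\end{lemma}

\begin{proof}
Take $F\in C_c^\infty((0,T)\times\R^d;\R^d)$ and put $U=\frac12(\operatorname{div}F-x\cdot F/t-|F|^2)$. Let $u$ be the Feynman-Kac solution of $\partial_tu+\frac12\Delta u+Uu=0$ with $u(T,\cdot)=1$. It is smooth, bounded together with its derivatives, and bounded away from zero. It\^o's formula for $u(t,B_t)^2$ and an integration by parts give
\[
1-u(0,0)^2=\int_0^T\!\!\int\left(|\nabla u|^2-2Uu^2\right)\gamma_t\,dx\,dt=\int_0^T\!\!\int|\nabla u+uF|^2\gamma_t\,dx\,dt\geq0.
\]
It\^o's formula for $\ln u(t,X_t)$ now gives
\[
0\leq-\ln u(0,0)=E\int_0^T\left(b_t\cdot\nabla\ln u-\tfrac12|\nabla\ln u|^2-U\right)(t,X_t)\,dt\leq E\int_0^T\left(\tfrac12|b_t|^2-U(t,X_t)\right)dt.
\]
Replacing $F$ by its multiples, we see that the functional $F\mapsto\iint(\operatorname{div}F-x\cdot F/t)\,\rho_t(dx)\,dt$ has norm at most $2(E\int|b|^2)^{1/2}$ on $L^2(\rho_t\,dt)$. Hence there is a vector field $w\in L^2(\rho_t\,dt)$, of at most this norm, such that $\nabla\rho_t=(w-x/t)\rho_t$ as distributions for almost every $t$. For almost every $t$, then, the gradient of $\rho_t$ is a finite measure, so $\rho_t$ has a density. By the same equation this density is in $W^{1,1}$, and $J_t(\rho_t)=\int|w|^2\rho_t$. This proves \eqref{fisher1}.

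For \eqref{fisher2}, write $I=I(\rho)$ and $I_0=d/t$. We may assume $I_0<I<\infty$. The uncertainty principle $I\int|x|^2\rho\geq d^2$ gives $J_t(\rho)\geq I(1-I_0/I)^2$. Therefore
\[
J_t(\rho)^p\geq I^p(1-I_0/I)^\theta\geq I^p(1-\bar\theta I_0/I)\geq I^p-\bar\theta I_0^p.\qedhere
\]
\end{proof}

The next lemma is a Schur test. The essential point is that $w$ has exactly the same integral as $f$.

\begin{lemma}[Kernel Lemma]\label{schur}
Let $f$ be non-increasing and integrable on $(0,\infty)$. There is a non-increasing $w\geq0$ with
\[
\int_0^\infty w=\int_0^\infty f,\qquad\int_0^\infty\frac{w(u)}{u^p}\,du=(1+p)\left(\frac4{1-p}\right)^p\int_0^\infty\frac{f(u)}{u^p}\,du,
\]
such that, with $W(u)=\int_0^uw$, every measurable $a\geq0$ satisfies
\begin{equation}\label{schur1}
\iint_{0<u<v}f(v-u)a(u)a(v)\,du\,dv\leq\int_0^\infty W(u)a(u)^2\,du.
\end{equation}
\end{lemma}

\begin{proof}
The assertions are linear in the pair $(f,w)$ and invariant under a simultaneous dilation of $f$ and $w$. Since $f$ is a superposition of functions $1_{[0,\ell]}$, it suffices to treat $f=1_{[0,1]}$. Put $\varepsilon=(1-p)/4$ and
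\[
W(u)=\min\{1,(u/\varepsilon)^{1-2\varepsilon}\}.
\]
Then $w=W'$ is non-increasing, $\int w=1$, and $\int u^{-p}w=\varepsilon^{-p}(1+p)/(1-p)$, as required.

Define $R\chi(u)=\frac12\int_{(u-1)_+}^{u+1}\chi$ and $G(u)=1+\min(u,1)$. With $z=(u-1)_+$, direct integration gives
\[
G(u)-RG(u)=\tfrac14(1-z)_+^2.
\]
Let $\chi=G/W$. Then $\chi\leq G+\zeta$, where $\zeta=(1+\varepsilon)(1/W-1)$. The function $\zeta$ is non-increasing, vanishes beyond $\varepsilon$, and has integral $(1+\varepsilon)(1-2\varepsilon)/2\leq1/2$. Hence
\[
R\zeta(u)\leq\tfrac14(1-z/\varepsilon)_+\leq\tfrac14(1-z)_+^2,
\]
and so $R\chi\leq G=W\chi$. Now integrate $2a(u)a(v)\leq a(u)^2\chi(v)/\chi(u)+a(v)^2\chi(u)/\chi(v)$ over $0<u<v<u+1$. This bounds the left side of \eqref{schur1} by $\int a^2R\chi/\chi\leq\int Wa^2$.
\end{proof}

The last lemma recovers finite-time bounds from growth rates. It rests on the representation by Gaussian mixtures \cite{MV} and on the log-supermodularity of the mixture weights, an idea taken from \cite{Se, BMSV}.

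\begin{lemma}[Finite Time Lemma]\label{finite}
If $f$ is integrable, then $\ln Z^\Lambda_T(f)\leq\int_0^Tg^\Lambda(f1_{[0,t]})\,dt$.
\end{lemma}

\begin{proof}
Write $z(t)=\ln Z_t^\Lambda(f)$. We claim that
\begin{equation}\label{convex}
z(t+\delta)-z(t)\leq z(t'+\delta)-z(t')\qquad\text{for }0\leq t\leq t',\ \delta>0.
\end{equation}
The action in a time interval $L$ is the integral of $e^{-u|X_r-X_s|^2}$ over
\[
R_L=\{(s,r,u):s,r\in L,\ s<r,\ 0\leq u\leq\Lambda\}
\]
against the finite measure $\Gamma(p)^{-1}f(r-s)u^{p-1}\,ds\,dr\,du$. Take $L=[0,t']$ and $L'=[t'-t,t'+\delta]$. Partition $R_{L\cup L'}$ into finitely many small cells so that $R_L$ and $R_{L'}$ are unions of cells. Let $m_i$ be the mass of cell $i$, and let $\mathsf q_i=u_i|X_{r_i}-X_{s_i}|^2$ for some point of that cell. For a set $S$ of cells, put
\[
F(S)=E\Big[\prod_{i\in S}m_ie^{-\mathsf q_i}\Big]=\Big(\prod_{i\in S}m_i\Big)\det\Big(1+\sum_{i\in S}M_i\Big)^{-1/2}.
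\]
Here $M_i\geq0$ is the matrix of $2\mathsf q_i$ in standard Gaussian coordinates.

For $M\geq0$, the quantity $\ln\det(N+M)-\ln\det N=\int_0^1\operatorname{tr}[(N+vM)^{-1}M]\,dv$ is non-increasing in the positive definite matrix $N$. Hence $F(S)F(S')\leq F(S\cup S')F(S\cap S')$. The four functions theorem \cite{AD} says that this inequality passes from a non-negative $F$ to its sums over two families of sets and over the families of their pairwise unions and intersections. In particular it passes to
\[
\widehat F(S)=\sum_{S'\subset S}F(S')=E\Big[\prod_{i\in S}(1+m_ie^{-\mathsf q_i})\Big].
\]
Apply it to the cells in $R_L$ and those in $R_{L'}$, noting that $R_L\cap R_{L'}=R_{L\cap L'}$ and $R_L\cup R_{L'}\subset R_{L\cup L'}$. As the mesh tends to zero, the products converge boundedly to the exponentials of the actions. We obtain $z(t')+z(t+\delta)\leq z(t'+\delta)+z(t)$, which is \eqref{convex}.

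Averaging \eqref{convex} over $t'=t,t+\delta,t+2\delta,\dots$ gives $z(t+\delta)-z(t)\leq\delta g^\Lambda(f)$. The left side depends only on $f1_{[0,t+\delta]}$, so it is at most $\delta g^\Lambda(f1_{[0,t+\delta]})$. Sum over a partition of $[0,T]$ and let $\delta\to0$. The Riemann sums converge because $t\mapsto g^\Lambda(f1_{[0,t]})$ is bounded and monotone.
\end{proof}

\subsection{Proofs of the theorems}

\subsubsection{Proof of Theorem \ref{T1}}

Let $\A=\min\{n,\int_0^Tf(t)V(x+X_t)\,dt\}$, and let $\rho_t$ be the law of $X_t$ under the corresponding $Q$. Since $I$ is translation invariant, \eqref{kappa}, \eqref{fisher2} and \eqref{young} give
\[
E_Q[\A]\leq\kappa_1\int_0^Tf(t)I(\rho_t)^p\,dt\leq\int_0^T\left(\frac{J_t(\rho_t)}8+\mathcal H_\theta f(t)^q+\bar\theta\kappa_1d^p\frac{f(t)}{t^p}\right)dt.
\]
By \eqref{fisher1}, the first term on the right is absorbed by the negative term in \eqref{gibbs}. Now let $n\to\infty$. \qed

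\subsubsection{Proof of Theorem \ref{T2}}

We may replace $f$ by $f_*$ and assume that it is integrable, since otherwise the bound is infinite. By the Finite Time Lemma and monotone convergence, it is enough to prove
\begin{equation}\label{rate}
g^\Lambda(f)\leq\mathcal P_\theta\lambda^q+M_\theta\int_0^\infty\frac{f(u)}{u^p}\,du,\qquad\lambda=\int_0^\infty f,
\end{equation}
for non-increasing $f$ with $0<\lambda<\infty$. Let $\A$ be the action of $Z_T^\Lambda(f)$, and let $Q$, $B$, $b$ be as in \eqref{gibbs}.

For $r<t$, let $\rho_{t,r}$ be the conditional law of $X_t-X_r$ given $\F_r$ under $Q$, and put $J(t,r)=E_Q[J_{t-r}(\rho_{t,r})]$. Applied conditionally on $\F_r$, \eqref{fisher1} gives $\int_r^{r'}J(t,r)\,dt\leq4E_Q\int_r^{r'}|b_t|^2dt$. Thus, for $v>0$,
\[
\int_0^T\!\!\int_0^vJ(t,(t-u)_+)\,du\,dt=\int_{-v}^T\int_{r_+}^{\min(r+v,T)}J(t,r_+)\,dt\,dr\leq4vE_Q\int_0^T|b_t|^2\,dt.
\]
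The function $w$ of the Kernel Lemma is a superposition of indicators $1_{[0,v]}$ and has integral $\lambda$. Therefore
\begin{equation}\label{wJ}
\int_0^T\!\!\int_0^\infty w(u)J(t,(t-u)_+)\,du\,dt\leq4\lambda E_Q\int_0^T|b_t|^2\,dt.
\end{equation}

Next, let $\Xi_t\in L^2(\mu_\Lambda)$ be the function $k\mapsto e^{ik\cdot X_t}$, so that $\langle\Xi_s,\Xi_t\rangle=V_\Lambda(X_t-X_s)$. Define $\Phi(t,r)=E_Q\|E_Q[\Xi_t|\F_r]\|^2$. This is the expected self-energy of $\rho_{t,r}$ for the potential $V_\Lambda\leq V$. By \eqref{kappa}, \eqref{fisher2} and \eqref{young},
\begin{equation}\label{Phi}
\Phi(t,r)\leq\kappa_2E_Q[I(\rho_{t,r})^p]\leq\frac{J(t,r)}{8\lambda}+\mathcal P_\theta\lambda^{q-1}+\frac{\bar\theta\kappa_2d^p}{(t-r)^p}.
\end{equation}

Write $\Xi_t=E_Q[\Xi_t]+\int_0^th(t,r)\cdot dB_r$ with $h$ jointly measurable, and set $a(t,r)=(E_Q\|h(t,r)\|^2)^{1/2}$. The It\^o isometry and the Cauchy-Schwarz inequality give $\Phi(t,r)=\Phi(t,0)+\int_0^ra(t,r')^2\,dr'$ and, for $s<t$,
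\[
E_Q[V_\Lambda(X_t-X_s)]\leq\frac{\Phi(t,0)+\Phi(s,0)}2+\int_0^sa(t,r)a(s,r)\,dr.
\]
Multiply by $f(t-s)$ and integrate. For each fixed $r$, apply \eqref{schur1} to the function $u\mapsto a(r+u,r)1_{\{u\leq T-r\}}$. The result is
\[
E_Q[\A]\leq\int_0^T\left(\lambda\Phi(t,0)+\int_0^tW(t-r)a(t,r)^2\,dr\right)dt=\int_0^T\!\!\int_0^\infty w(u)\Phi(t,(t-u)_+)\,du\,dt.
\]
Insert \eqref{Phi}. By \eqref{wJ}, the contribution of $J$ is at most $\frac12E_Q\int|b|^2$, and it cancels in \eqref{gibbs}. Since $\min(u,t)^{-p}\leq u^{-p}+t^{-p}$, we are left with
\[
\ln Z_T^\Lambda(f)\leq T\mathcal P_\theta\lambda^q+\bar\theta\kappa_2d^p\left(T\int_0^\infty\frac{w(u)}{u^p}\,du+\frac{\lambda T^{1-p}}{1-p}\right).
\]
Dividing by $T$ and letting $T\to\infty$ proves \eqref{rate}. \qed

\subsubsection{Proof of Theorem \ref{T3}}

The reduction to Theorem \ref{T1} is the one used in \cite{FLST, BT}. Let $\lambda=\|f\|_{1,T}\in(0,\infty)$. The action is at most $\int_0^Tf(u)\int_0^TV(X_{s+u}-Y_s)\,ds\,du$. By Jensen's inequality for the measure $f(u)\,du/\lambda$, its exponential moment is at most
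\[
\sup_uE^{x,y}\left[\exp\left(\lambda\int_0^TV(X_{s+u}-Y_s)\,ds\right)\right].
\]
Given $X_u$, the process $s\mapsto(X_{s+u}-Y_s)/\sqrt2$ is a Brownian motion. Apply Theorem \ref{T1} with the constant function $2^{-p}\lambda$. \qed

\subsubsection{Proof of Theorem \ref{T4}}

Now $d=3$ and $\theta=1$. The function $g$ of \eqref{g} is convex by H\"older's inequality. By Theorem \ref{T2} it is finite and tends to $g(0)=0$ as $\alpha\to0$. It suffices to prove
\begin{equation}\label{goal}
g(\alpha)\leq\alpha+\eP\alpha^2.
\end{equation}
Indeed, Brownian scaling, \eqref{fekete} and \eqref{goal} give
\[
\ln Z_T(\lambda\omega e^{-\omega t})=\ln Z_{\omega T}(\lambda\omega^{-1/2}e^{-t})\leq T\big(\mathcal P_1\lambda^2+\lambda\sqrt{2\omega}\big).
\]
This is the theorem for a single exponential. A general $f$ is an average of such kernels with $\lambda=\int f$, and $\ln Z_T(f)$ is convex in $f$.

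We derive \eqref{goal} from two lemmas. The first refines the martingale estimate of \cite{BT} and handles weak coupling.

\begin{lemma}\label{weak}
For $0\leq a\leq40/3$, we have $g(a-3a^2/40)\leq a$.
\end{lemma}

\begin{proof}
Put $z=\sqrt2|x|$ and $U(x)=(1-e^{-z})/z$. Then $U\geq0$, $U(0)=1$, and $U-\frac12\Delta U=1/z$ for $x\neq0$. Comparison of power series shows that $(6-2z)e^z\leq6+4z+z^2$. Therefore
\[
|\nabla U|^2=2\left(\frac{1-(1+z)e^{-z}}{z^2}\right)^2\leq\frac{18}{(6+4z+z^2)^2}\leq\frac{18}{(5+6z)^2}\leq\frac3{20z}.
\]
Let $\mathcal S_T$ be the polaron action at $\alpha=1$. For fixed $s$, the path almost surely does not return to $X_s$, so It\^o's formula applies to $e^{-(t-s)}U(X_t-X_s)$ for $s\leq t\leq T$. Integrate the result in $s$, using the stochastic Fubini theorem ($\nabla U$ is bounded). This gives
\[
\mathcal S_T\leq T+\int_0^T\varrho_t\cdot dX_t,\qquad\varrho_t=\int_0^te^{-(t-s)}\nabla U(X_t-X_s)\,ds.
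\]
By the Cauchy-Schwarz inequality, $\int_0^T|\varrho_t|^2dt\leq\frac3{20}\mathcal S_T$. Hence
\[
\left(a-\frac{3a^2}{40}\right)\mathcal S_T\leq aT+a\int_0^T\varrho_t\cdot dX_t-\frac{a^2}2\int_0^T|\varrho_t|^2\,dt,
\]
and the exponential of the right side has expectation $e^{aT}$.
\end{proof}

The second lemma is the differential inequality. With Euler's constant $\gamma_{\rm E}=0.5772\ldots$, put
\[
\Theta(c)=3-\gamma_{\rm E}+2\ln c+\frac1{6c^2}.
\]

\begin{lemma}\label{diff}
Let $g$ be differentiable at $\alpha>0$, and set $\xi=\frac23\alpha g'(\alpha)$ and $\eta=g'(\alpha)/\sqrt{3\eP}$. Then, for every $c>0$,
\begin{equation}\label{diff1}
\eta^2-\xi\leq(\eta-c)^2+\Theta(c)+\ln(1+\xi/7).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: approximation by finitely many modes.} Take $\Lambda=n$. Choose a measurable map $\pi_n$ from $\R^3$ into a finite subset of some cubic lattice, with $\int|\pi_n(k)-k|\,\mu_n(dk)\leq1/n$. Put $v_n(x)=\int\cos(\pi_n(k)\cdot x)\,\mu_n(dk)$. Then
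\begin{equation}\label{vn}
|v_n|\leq V_n(0)=2\sqrt{n/\pi},\qquad|v_n(x)-V_n(x)|\leq\frac{|x|}n,\qquad v_n(x-x')=\sum_{j=1}^mh_j(x)h_j(x'),
\end{equation}
where the $h_j$ are real multiples of sines and cosines on a three-dimensional torus $\mathbb T$. With $\lambda=\alpha/\sqrt2$ and $\sigma>0$, consider
\[
H_n=-\frac\sigma2\Delta_x+\sum_{j=1}^m\left(a_j^\dagger a_j-\sqrt\lambda\,h_j(x)(a_j+a_j^\dagger)\right),\qquad a_j=\frac{\phi_j+\partial_{\phi_j}}{\sqrt2},
\]
acting on functions of $(x,\phi)\in\mathbb T\times\R^m$. This is a Schr\"odinger operator with a smooth confining potential. Its lowest eigenvalue $-G_n(\alpha,\sigma)$ is simple and depends smoothly on $\alpha,\sigma>0$. The normalized eigenfunction $\Psi$ is smooth, positive and rapidly decreasing. The Feynman-Kac formula and integration over the oscillators give
\[
G_n(\alpha,\sigma)=\lim_{T\to\infty}\frac1T\ln E\left[\exp\left(\lambda\int_0^T\!\!\int_0^te^{-(t-s)}v_n\big(\sqrt\sigma(X_t-X_s)\big)\,ds\,dt\right)\right].
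\]

We compare this action with the one in which $V_n$ replaces $v_n$. Both are bounded in absolute value by $\lambda V_n(0)T$. For the measure $Q$ of either one, \eqref{gibbs} gives $E_Q\int_0^T|b|^2\leq4\lambda V_n(0)T$, whence
\[
E_Q\int_0^T\!\!\int_0^te^{-(t-s)}|X_t-X_s|\,ds\,dt\leq\sqrt3\,T+E_Q\int_0^T|b_t|\,dt\leq T\left(\sqrt3+2\sqrt{\lambda V_n(0)}\right).
\]
Apply Jensen's inequality $\ln E[e^{\A'}]-\ln E[e^{\A}]\geq E_Q[\A'-\A]$ in both directions. By \eqref{vn}, the two growth rates differ by $O(n^{-3/4})$. It follows that $G_n(\alpha,\sigma)\to g(\alpha/\sqrt\sigma)$.

The function $G_n$ is convex in $\alpha$ by H\"older's inequality, and convex in $\sigma$ because $H_n$ is affine in $\sigma$. So its partial derivatives converge wherever the limit is differentiable. From now on $\sigma=1$, and we have
\begin{equation}\label{virial}
\partial_\alpha G_n\to g'(\alpha),\qquad\xi_n\equiv\tfrac23\|\nabla_x\Psi\|^2=-\tfrac43\partial_\sigma G_n\to\xi.
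\end{equation}
The second limit is the usual virial identity for the polaron. Commuting $a_j$ through the eigenvalue equation gives $(H_n+G_n+1)a_j\Psi=\sqrt\lambda\,h_j\Psi$. The Feynman-Hellmann formula therefore reads
\begin{equation}\label{FH}
\partial_\alpha G_n=\frac1{\sqrt2}\sum_j\big\langle h_j\Psi,(H_n+G_n+1)^{-1}h_j\Psi\big\rangle.
\end{equation}

\emph{Step 2: the ground state process.} Let $S_t$ be the stationary reversible diffusion on $\mathbb T\times\R^m$ with invariant density $\Psi^2$ and semigroup $P_t=\Psi^{-1}e^{-t(H_n+G_n)}\Psi$. In the rest of this proof, $E$ refers to this process, and $X_t\in\R^3$ is the displacement of its torus component since time $0$. Thus
\[
X_t=B_t+\int_0^tb(S_u)\,du,\qquad b=\nabla_x\ln\Psi.
\]
Let $C(u)=E[b(S_0)\cdot b(S_u)]$, so that $\frac23C(0)=\xi_n$. Let $\rho_t$ be the conditional law, given $S_0$, of the centered displacement $X_t-\int_0^tP_ub(S_0)\,du$.

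Since $P_t$ is self-adjoint in $L^2(\Psi^2)$,
\[
\sum_j\big\langle h_j\Psi,e^{-\tau(H_n+G_n)}h_j\Psi\big\rangle=E\sum_j\big(P_{\tau/2}h_j(S_0)\big)^2=E\iint v_n(x-x')\,\rho_{\tau/2}(dx)\,\rho_{\tau/2}(dx').
\]
Under time reversal on $[0,t]$, $X_t$ is odd and $\int_0^tb(S_u)\,du$ is even, so the two are orthogonal (a standard observation; see \cite{DFGW}). Hence $E|X_t|^2=3t-\int_0^t\!\int_0^tC(|u-u'|)\,du\,du'$. The conditional mean of $X_t$ has second moment $\int_0^t\!\int_0^tC(u+u')\,du\,du'$. Subtracting,
\begin{equation}\label{variance}
0\leq E\int|x|^2\rho_t=3t-\int_0^{2t}(2t-u)C(u)\,du.
\end{equation}
By the spectral theorem, $C$ is the Laplace transform of a positive measure. Letting $t\to\infty$ in \eqref{variance} gives $\int_0^\infty C\leq3/2$. We can therefore write
\begin{equation}\label{nu}
\tfrac23C(u)=\int_{(0,\infty)}\omega e^{-\omega u}\,\nu(d\omega),\qquad\int\nu(d\omega)\leq1,\qquad\int\omega\,\nu(d\omega)=\xi_n.
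\end{equation}
By \eqref{J} and \eqref{variance},
\[
\tfrac16E[I(\rho_{\tau/2})]=\frac1\tau+N(\tau),\qquad N(\tau)=\tfrac16E[J_{\tau/2}(\rho_{\tau/2})]+\tfrac23\int_0^1(1-r)C(r\tau)\,dr\geq0.
\]
We insert these formulas in \eqref{FH}, using $v_n\leq V+|x|/n$, $D\leq\sqrt{\eP I}$, and the bound $3t$ in \eqref{variance}. This yields
\begin{equation}\label{deriv}
\partial_\alpha G_n\leq\sqrt{3\eP}\int_0^\infty e^{-\tau}\sqrt{1/\tau+N(\tau)}\,d\tau+O(1/n).
\end{equation}

\emph{Step 3: the estimate on $N$.} Apply the Fisher Information Lemma conditionally on $S_0$. The centered displacement has drift $b(S_t)-P_tb(S_0)$, whose mean square is $C(0)-C(2t)$. Hence
\[
\int_0^\tau E[J_{u/2}(\rho_{u/2})]\,du\leq4\int_0^\tau(C(0)-C(u))\,du\qquad\text{for all }\tau>0.
\]
Integrate this against $e^{-\tau}d\tau$ and use \eqref{nu}. We obtain $\int_0^\infty e^{-\tau}N(\tau)\,d\tau\leq\xi_n+\int\ell\,d\nu$, where
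\begin{equation}\label{ell}
\ell(\omega)=\int_0^1\frac{\omega(1-r)}{1+\omega r}\,dr-\frac\omega{1+\omega}=\left(1+\frac1\omega\right)\ln(1+\omega)-2+\frac1{1+\omega}.
\end{equation}
Section A.2 shows that $\ell(\omega)\leq\ln(1+\omega/7)$. Complete $\nu$ to a probability measure by an atom at $0$. Jensen's inequality then gives
\begin{equation}\label{N}
\int_0^\infty e^{-\tau}N(\tau)\,d\tau\leq\xi_n+\ln(1+\xi_n/7).
\end{equation}

\emph{Step 4: conclusion.} For every $N\geq0$,
\[
2c\sqrt{1/\tau+N}\leq N+c^2+\begin{cases}2c\,\tau^{-1/2}-c^2,&\tau\leq c^{-2},\\ 1/\tau,&\tau>c^{-2}.\end{cases}
\]
Recall that $\int_z^\infty e^{-\tau}\tau^{-1}d\tau=-\gamma_{\rm E}-\ln z+\int_0^1(1-e^{-zr})r^{-1}dr$. The integral of the last term above against $e^{-\tau}$ is therefore
\[
3-\gamma_{\rm E}+2\ln c+\int_0^1\big(1-e^{-r/c^2}\big)\big(r^{-1/2}-1\big)^2\,dr.
\]
This is at most $\Theta(c)$, because $\int_0^1(1-\sqrt r)^2dr=1/6$. Combine this with \eqref{deriv} and \eqref{N}, and let $n\to\infty$ using \eqref{virial}. We get $2c\eta\leq c^2+\Theta(c)+\xi+\ln(1+\xi/7)$, which is \eqref{diff1}.
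\end{proof}

\begin{proof}[Proof of \eqref{goal}]
Suppose that \eqref{goal} fails. Since $g$ is locally absolutely continuous and $g(0)=0$, there is a point of differentiability $\alpha>0$ at which both
\[
g(\alpha)>\alpha+\eP\alpha^2\qquad\text{and}\qquad y\equiv g'(\alpha)>1+2\eP\alpha.
\]
By convexity, for all $\beta\geq0$,
\[
g(\beta)>\beta y-\alpha(y-1)+\eP\alpha^2\geq\beta y-\frac{(y-1)^2}{4\eP}.
\]
Take $\beta=a-3a^2/40$ with $a=20(y-1)/(3y)$. Lemma \ref{weak} gives
\[
\frac{(y-1)^2}{4\eP}>\beta y-a=\frac{10(y-1)^2}{3y},\qquad\text{that is,}\qquad\frac y{3\eP}>\frac{40}9.
\]
Also $y/(3\eP)=\eta/\sqrt{3\eP}\geq\sqrt3\,\eta$, because $\eP\leq1/9$. Put $\eta_0=40/(9\sqrt3)=2.5660\ldots$ and $\bar\eta=\max(\eta,\eta_0)$. Then
\begin{equation}\label{contra}
\eta^2-\xi=\frac{y(y-2\eP\alpha)}{3\eP}>\frac y{3\eP}\geq\sqrt3\,\bar\eta.
\end{equation}
In particular $\eta>\sqrt{40/9}>2.1$ and $\xi<\bar\eta^2-\sqrt3\,\bar\eta$.

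Choose $c=\bar\eta-\eta_0+2.1$, so that $0\leq\eta-c\leq\eta_0-2.1$. Then \eqref{diff1} and \eqref{contra} give $\sqrt3\,\bar\eta<\Sigma(\bar\eta)$, where
\[
\Sigma(z)=(\eta_0-2.1)^2+\Theta(z-\eta_0+2.1)+\ln\left(1+\frac{z^2-\sqrt3\,z}7\right).
\]
However, $\eta_0^2-\sqrt3\,\eta_0=520/243$, and so
\[
\Sigma(\eta_0)<0.218+3.945+0.267=4.430<\frac{40}9=\sqrt3\,\eta_0.
\]
For $z\geq\eta_0$ we have, with $v=z-\sqrt3/2$,
\[
\Sigma'(z)\leq\frac2{2.1}+\frac{2v}{v^2+25/4}\leq\frac2{2.1}+\frac25<\sqrt3.
\]
Thus $\Sigma(z)<\sqrt3\,z$ for all $z\geq\eta_0$, a contradiction. This proves \eqref{goal} and Theorem \ref{T4}.
\end{proof}

\begin{proof}[Proof of \eqref{log}]
Let $z=\alpha/\alpha_0=2\eP\alpha\geq1$. We claim that, at points of differentiability,
\[
g'(\alpha)-2\eP\alpha\leq\frac43\,\frac{1+\ln z}z.
\]
We may assume that the left side is positive. Then $\xi\leq\eta^2$, and $\zeta\equiv\eta/\sqrt3\geq g'(\alpha)\geq z\geq1$. Taking $c=\eta$ in \eqref{diff1} gives
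\[
\eta^2-\xi\leq3-\gamma_{\rm E}+\frac1{18}+\ln(3\zeta^2)+\ln\frac{10\zeta^2}7\leq4(1+\ln\zeta).
\]
Hence $g'(\alpha)-2\eP\alpha=\sqrt{3\eP}\,(\eta^2-\xi)/\eta\leq\frac43(1+\ln\zeta)/\zeta$. The last function is decreasing for $\zeta\geq1$, which proves the claim. Integrate from $\alpha_0$, where \eqref{goal} applies.
\end{proof}

\subsection{Remarks on the optimality of the constants}

We use the standard Feynman-Kac lower bound: for $U\geq0$ and a probability density $\rho=\psi^2$ with $\psi\in C_c^\infty$,
\begin{equation}\label{FK}
\liminf_{T\to\infty}\frac1T\ln E\left[\exp\int_0^TU(X_t)\,dt\right]\geq\int U\rho-\frac{I(\rho)}8.
\end{equation}
With $f=1$ and $T\to\infty$, it shows that $\mathcal H_\theta$ cannot be lowered in Theorem \ref{T1}. In Theorem \ref{T3}, take $x=y=0$ and $f=n1_{[0,1/n]}$. By Fatou's lemma, any bound of the stated form also holds for the action $\int_0^TV(X_t-Y_t)\,dt$. By \eqref{FK}, the corresponding growth rate is at least $2^{-pq}\mathcal H_\theta$.

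For Theorems \ref{T2} and \ref{T4}, take $f=\lambda e^{-t}$ and follow \cite[Section 4.3]{BT}. The kernel $e^{-|t-s|}V(x-x')$ is positive definite. Testing it on $(\delta_{X_t}-\rho)\,dt$ over $[0,T]$ shows that the action is at least
\[
2\lambda\int_0^T(V*\rho)(X_t)\,dt-\lambda TD(\rho)-2\lambda\|V*\rho\|_\infty.
\]
By \eqref{FK}, the growth rate of $Z_T(f)$ is at least $\sup_\rho(\lambda D(\rho)-I(\rho)/8)=\mathcal P_\theta\lambda^q$. The second terms of our bounds are linear in $\lambda$ and $q>1$, so letting $\lambda\to\infty$ shows that $\mathcal P_\theta$ is optimal. Finally, Jensen's inequality gives $g(\alpha)\geq\alpha$, and letting $\alpha\to0$ shows that $\sqrt{2/\pi}$ is optimal in Theorem \ref{T4}. These two lower bounds are the first inequality in \eqref{twosided}.

We have not decided whether \eqref{BT} holds for every non-increasing $f$ with $A_\theta$ replaced by $\mathcal P_\theta$ and $B_\theta$ left unchanged. The proof of Lemma \ref{diff} needs the reversible process $S_t$, and this construction is not available for kernels such as $1_{[0,1]}$.

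\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix}

\subsection{Bounds on the variational constants}

We first prove \eqref{compare}. By density we may take $\rho=\psi^2$ with $\psi\in C_c^\infty$. For $\theta\geq1$, integration by parts and the Cauchy-Schwarz and Jensen inequalities give
\[
(d-\theta)\int V\rho=-\int\frac{x\cdot\nabla\rho}{|x|^\theta}\leq I(\rho)^{1/2}\left(\int|x|^{2-2\theta}\rho\right)^{1/2}\leq I(\rho)^{1/2}\left(\int V\rho\right)^{1-1/\theta}.
\]
So $\kappa_1\leq(d-\theta)^{-\theta}$. The case $\theta<1$ follows from $\theta=1$ by Jensen's inequality. Next, $D(\rho)=\int V\,(\rho*\check\rho)$ with $\check\rho(x)=\rho(-x)$. Stam's inequality \cite{St}, $I(\rho*\check\rho)\leq I(\rho)/2$, then gives $\kappa_2\leq2^{-p}\kappa_1$.

Now let $d=3$ and $\theta=1$. We show that $D(\rho)\leq\frac13I(\rho)^{1/2}$, which says that $\eP\leq1/9$. Symmetric decreasing rearrangement does not decrease $D$ and does not increase $I$ \cite{LL}, so we may assume that $\rho$ is radial. The field $F=\rho*(x/|x|)$ satisfies $\operatorname{div}F=2V*\rho$, and therefore
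\[
2D(\rho)=-\int F\cdot\nabla\rho\leq I(\rho)^{1/2}\left(\int|F|^2\rho\right)^{1/2}.
\]
It remains to prove that $\int|F|^2\rho\leq4/9$. Averaging over spheres gives $|F(x)|=\int k(|x|,|x'|)\rho(x')\,dx'$, where $k(r,s)=1-s^2/(3r^2)$ for $s\leq r$ and $k(r,s)=2r/(3s)$ for $s\geq r$. Let $r_1\leq r_2\leq r_3$ be the ordered radii of three independent samples from $\rho$, and write $k_{ij}=k(r_i,r_j)$. Then $3\int|F|^2\rho$ is the expectation of $k_{12}k_{13}+k_{21}k_{23}+k_{31}k_{32}$. With $u=r_1/r_2$ and $v=r_2/r_3$, this sum is
\[
\frac49u^2v+\frac{2v}3\left(1-\frac{u^2}3\right)+\left(1-\frac{u^2v^2}3\right)\left(1-\frac{v^2}3\right).
\]
It is affine in $u^2\in[0,1]$. It equals $\frac43-\frac13(1-v)^2$ at $u=0$ and $\frac43-\frac19(1-v)^3(3+v)$ at $u=1$. So it never exceeds $4/3$, as required.

\subsection{An elementary inequality}

We prove that the function \eqref{ell} satisfies $\ell(\omega)\leq\ln(1+\omega/7)$ for $\omega>0$. Put $z=(1+\omega)^{-1/2}$. Then $\ln(1+\omega)\leq\omega z$ and $1+\omega/7=(1+\omega)(1+6z^2)/7$. It is therefore enough to show that
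\[
\varphi(z)\equiv\ln(1+6z^2)-z-z^2\geq\ln7-2=-0.0540\ldots\qquad\text{for }0\leq z\leq1.
\]
On $[0,1/9]$,
\[
\varphi(z)\geq5z^2-18z^4-z\geq\frac{43}9z^2-z\geq-\frac9{172}=-0.0523\ldots
\]
Next, $-(1+6z^2)\varphi'(z)=12z^3+6z^2-10z+1$. This cubic is convex on $[0,1]$, negative at $1/9$, and positive at $1$. Hence $\varphi$ first increases and then decreases on $[1/9,1]$, and its minimum there is attained at an endpoint. Since $\varphi(1)=\ln7-2$, the proof is complete.

\begin{thebibliography}{99}

\bibitem{AD} R. Ahlswede, D.E. Daykin, An inequality for the weights of two families of sets, their unions and intersections, Z. Wahrsch. Verw. Gebiete {\bf 43}, 183--185 (1978)

\bibitem{BMSV} R. Bazaes, C. Mukherjee, M. Sellke, S.R.S. Varadhan, Effective mass of the Fr\"ohlich polaron and the Landau-Pekar-Spohn conjecture, arXiv:2307.13058

\bibitem{BT} G.A. Bley, L.E. Thomas, Estimates on functional integrals of quantum mechanics and non-relativistic quantum field theory, Commun. Math. Phys. {\bf 350}, 79--103 (2017); arXiv:1512.00356

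\bibitem{BS} M. Brooks, R. Seiringer, The Fr\"ohlich polaron at strong coupling: Part I. The quantum correction to the classical energy, Commun. Math. Phys. {\bf 404}, 287--337 (2023)

\bibitem{CHSX} X. Chen, Y. Hu, J. Song, F. Xing, Exponential asymptotics for time-space Hamiltonians, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 51}, 1529--1561 (2015)

\bibitem{DFGW} A. De Masi, P.A. Ferrari, S. Goldstein, W.D. Wick, An invariance principle for reversible Markov processes. Applications to random motions in random environments, J. Stat. Phys. {\bf 55}, 787--855 (1989)

\bibitem{DV} M.D. Donsker, S.R.S. Varadhan, Asymptotics for the polaron, Comm. Pure Appl. Math. {\bf 36}, 505--528 (1983)

\bibitem{RF} R.P. Feynman, Slow electrons in a polar crystal, Phys. Rev. {\bf 97}, 660--665 (1955)

\bibitem{Fo} H. F\"ollmer, Time reversal on Wiener space, in {\it Stochastic Processes: Mathematics and Physics}, Lecture Notes in Math. {\bf 1158}, 119--129, Springer, Berlin (1986)

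\bibitem{FLST} R.L. Frank, E.H. Lieb, R. Seiringer, L.E. Thomas, Stability and absence of binding for multi-polaron systems, Publ. Math. IH\'ES {\bf 113}, 39--67 (2011)

\bibitem{LL} E.H. Lieb, M. Loss, {\it Analysis}, 2nd ed., AMS, Providence (2001)

\bibitem{LT} E.H. Lieb, L.E. Thomas, Exact ground state energy of the strong-coupling polaron, Commun. Math. Phys. {\bf 183}, 511--519 (1997); Erratum {\bf 188}, 499--500 (1997)

\bibitem{LY} E.H. Lieb, K. Yamazaki, Ground-state energy and effective mass of the polaron, Phys. Rev. {\bf 111}, 728--733 (1958)

\bibitem{M} S.J. Miyake, Strong coupling limit of the polaron ground state, J. Phys. Soc. Jpn. {\bf 38}, 181--182 (1975)

\bibitem{MV} C. Mukherjee, S.R.S. Varadhan, Identification of the polaron measure I: Fixed coupling regime and the central limit theorem for large times, Comm. Pure Appl. Math. {\bf 73}, 350--383 (2020)

\bibitem{RY} D. Revuz, M. Yor, {\it Continuous Martingales and Brownian Motion}, 3rd ed., Springer, Berlin (1999)

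\bibitem{Se} M. Sellke, Localization of random surfaces with monotone potentials and an FKG-Gaussian correlation inequality, arXiv:2402.18737

\bibitem{St} A.J. Stam, Some inequalities satisfied by the quantities of information of Fisher and Shannon, Information and Control {\bf 2}, 101--112 (1959)

\end{thebibliography}
\end{document}
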